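\documentclass[10pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\A}{\mathbb{A}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sC}{\mathcal{C}}
\newcommand{\MS}{\mathrm{MS}}
\newcommand{\SH}{\mathrm{SH}}
\newcommand{\MGL}{\mathrm{MGL}}
\newcommand{\Sm}{\mathrm{Sm}}
\newcommand{\Sp}{\mathrm{Sp}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\Map}{Map}
\newcommand{\iHom}{\underline{\mathrm{Hom}}}

\begin{document}

\title{Stable connectivity without homotopy invariance}
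\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We use Gabber's presentation lemma to prove Morel's stable connectivity theorem for the non-$\A^1$-invariant motivic spectra of Annala, Hoyois and Iwasa. It holds with no shift over every field, and with a shift by $d$ over every noetherian scheme of dimension $d$. Both statements come from a $t$-structure which is detected by local cohomology along the base.
\end{abstract}

\maketitle

\section{Introduction}

Gabber's presentation lemma \cite{Ga} (see also \cite{CHK}, \cite{HK}) is the geometric input to Morel's stable connectivity theorem \cite{Mo}, and hence to the homotopy $t$-structure over a field. Ayoub \cite{Ay1} showed that Morel's theorem fails over a general base. Schmidt and Strunk \cite{SS} recovered it, up to a shift by the dimension, over Dedekind schemes with infinite residue fields. Deshmukh, Hogadi, Kulkarni and Yadav \cite{DHKY} did so over noetherian domains with infinite residue fields, and further extensions are due to Druzhinin \cite{Dr} and to Bouis and Kundu \cite{BK}.

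All of these results concern $\A^1$-invariant theories. This excludes the $K$-theory of singular schemes, topological cyclic homology, and Hodge and prismatic cohomology. Such theories are represented in the larger category $\MS_S$ of motivic spectra of Annala, Hoyois and Iwasa (\cite{AI}, \cite{AHI1}, \cite{AHI2}), in which $\A^1$-invariance is replaced by excision for smooth blow-ups. In this paper we prove the connectivity theorem for $\MS_S$. We use the version of $\MS_S$ with Nisnevich descent.

A motivic spectrum $E$ has \emph{levels} $E_n=\Omega^\infty_{\P^1}\Sigma^n_{\P^1}E$ for $n\in\Z$. These are Nisnevich sheaves of spectra on $\Sm_S$. We put $E(n)=E_n[-n]$ and denote the homotopy sheaves of $E(n)$ by $\pi_j(E)_n$. For $s\in S$ let
\[
S_s=\Spec\sO_{S,s},\qquad \delta(s)=\dim S_s ,
\]
and let $\Gamma_sE\in\MS_{S_s}$ be the spectrum of sections of $E|_{S_s}$ with support in the closed fiber. Our main result is the following.

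\begin{theorem}\label{main}
Let $S$ be a noetherian scheme of finite dimension.
\begin{enumerate}
\item The full subcategories
\begin{align*}
\MS^\delta_{S,\geq0}&=\{E : \pi_j(\Gamma_sE)_n=0 \text{ for all $s$, $n$ and all } j<-\delta(s)\},\\
\MS^\delta_{S,<0}&=\{E : \pi_j(\Gamma_sE)_n=0 \text{ for all $s$, $n$ and all } j\geq-\delta(s)\}
\end{align*}
define a $t$-structure on $\MS_S$.
\item The spectra $\Sigma^n_{\P^1}\Sigma^\infty_{\P^1}X_+[-n]$, for $X\in\Sm_S$ and $n\in\Z$, belong to $\MS^\delta_{S,\geq0}$. If $\dim S=0$, they generate it under colimits and extensions.
\end{enumerate}
\end{theorem}

Let $\MS_{S,\geq i}$ be the subcategory generated under colimits and extensions by the spectra $\Sigma^n_{\P^1}\Sigma^\infty_{\P^1}X_+[i-n]$. Over an arbitrary field, Theorem \ref{main} says that $E$ lies in $\MS_{S,\geq i}$ if and only if its homotopy sheaves vanish in degrees less than $i$. This is the exact analogue of Morel's theorem. Over a general base we obtain shifted connectivity.

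\begin{theorem}\label{connectivity}
Let $S$ be a noetherian scheme of finite dimension $d$, and let $E\in\MS_{S,\geq i}$. Then for all $n\in\Z$:
\begin{enumerate}
\item $\pi_j(E)_n=0$ for $j<i-d$;
\item $\pi_j\big(E(n)(X)\big)=0$ for $X\in\Sm_S$ and $j<i-\dim X$.
\end{enumerate}
\end{theorem}

The scheme $S$ may be singular, non-reduced and of mixed characteristic, and its residue fields are arbitrary. For $d\geq2$ the shift cannot be improved in general (Remark \ref{sharp}). The $\A^1$-invariant theorem for $\P^1$-spectra is a consequence (Corollary \ref{A1}). Here are two further applications, in which $E^{p,q}(X)=\pi_{2q-p}E_q(X)$.

\begin{corollary}\label{applications}
Let $S$ be a noetherian scheme of finite dimension.
\begin{enumerate}
\item If $E\in\MS_S$ is the sphere spectrum or the algebraic cobordism spectrum $\MGL$, then $E^{p,q}(S)=0$ for $p>q+\dim S$.
\item If $\dim S=0$, then the Nisnevich cohomology of the homotopy sheaves $\pi_j(E)_*$ of any $E\in\MS_S$ is represented by a motivic spectrum. In particular it satisfies excision for smooth blow-ups.
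\end{enumerate}
\end{corollary}

Part (1) is the counterpart, for the sphere and for cobordism, of the Soul\'e--Weibel vanishing theorem for motivic cohomology (\cite{EM}, \cite{Bo}). Part (2) applies, for example, to the $K$-theory sheaves of smooth schemes over an artinian ring.

Morel's proof rests on a description of $\A^1$-localization by iterated homotopies along the affine line, whose cohomological dimension is controlled. We do not know such a description for blow-up excision. We show instead that, along a single fiber, the Postnikov truncations of a motivic spectrum are again motivic spectra (Theorem \ref{truncation}). The main point is that the failure of blow-up excision for a homotopy sheaf is concentrated in one degree, so that it cannot cancel against the failure for another homotopy sheaf. We then pass from one fiber to the next by a relative form of the presentation lemma. The Morel--Voevodsky localization theorem, which fails in $\MS_S$, is not used.

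The closest earlier results without $\A^1$-invariance that we know of are the connectivity theorem of Binda and Merici for logarithmic motives \cite{BM} and the blow-up formula of Binda, R\"ulling and Saito for reciprocity sheaves \cite{BRS}, both over a perfect field. The $t$-structure of Theorem \ref{main} is modelled on the perverse homotopy $t$-structures of \cite{Ay2} and \cite{BD}. The methods of Section \ref{sec:effacement} are those of \cite{CHK}, \cite{SS} and \cite{DHKY}; similar arguments appear in \cite{EM}, \cite{BK} and \cite{DKO}. Unlike \cite{BK}, we treat neither non-noetherian bases nor the unstable theory.

\section{Effacement}\label{sec:effacement}

All schemes are noetherian of finite dimension. A \emph{sheaf} is a Nisnevich sheaf of spectra, and the homotopy group $\pi_{-j}$ is also written $H^j$. An abelian sheaf is identified with its Eilenberg--Mac Lane sheaf. A scheme is \emph{essentially smooth} over $S$ if it is a cofiltered limit of smooth $S$-schemes along affine \'etale maps. Sheaves on $\Sm_S$ are extended to such schemes by taking colimits. For a closed subset $Z$ and a point $y$ of a scheme $Y$, we write
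\[
F_Z(Y)=\fib\big(F(Y)\to F(Y\setminus Z)\big),\qquad F_{[y]}=F_{\{y\}}(\Spec\sO_{Y,y}).
\]

The Nisnevich topos of $Y$ has homotopy dimension at most $\dim Y$ (see \cite[\S3]{CM}). So equivalences are detected on henselian local schemes, and the spectral sequences of Postnikov towers used below converge strongly. We also use the coniveau filtration:
\begin{equation}\label{coniveau}
F_Z(Y)\text{ has a finite filtration with graded pieces }\bigoplus_{y\in Z,\ \dim\sO_{Y,y}=c}F_{[y]},\quad c\geq0 .
\end{equation}

Let $\sC_S$ be the category of sheaves on $\Sm_S$ that satisfy \emph{elementary blow-up excision}. This means that they send the blow-up square of the zero section of $\A^r_X$ to a cartesian square, for all $X\in\Sm_S$ and all $r$. It implies excision for all blow-ups of smooth schemes along smooth centers \cite[\S2]{AHI1}. By definition, $\MS_S$ is the formal inversion of $(\P^1,\infty)$ in $\sC_S$. Put $\Omega=\iHom((\P^1,\infty),-)$. We need three facts about $\MS_S$.

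\smallskip
\noindent\textbf{(M1)} The category $\MS_S$ is the limit of a diagram, indexed by a small $\infty$-category $J$, all of whose vertices are $\sC_S$. The projection to a vertex $a$ is $E\mapsto E_{n(a)}$ for an integer $n(a)$, and every integer occurs. The functor attached to an arrow $a\to b$ is equivalent to $\Omega^{n(a)-n(b)}$. In particular, $\Map(A,B)$ is contractible if all the spaces $\Map(A_n,B_n)$ are.

Indeed, let $\mathbb F$ be the groupoid of finite sets. The formal inversion is $\sC_S\otimes_{\mathcal P(\mathbb F)}\mathcal P(\mathbb F^{\rm gp})$ by \cite[\S2.1]{Ro}. The bar construction writes this as a colimit of presentable categories, all equal to $\sC_S$, along tensor products with powers of $(\P^1,\infty)$. Now pass to right adjoints.

\smallskip
\noindent\textbf{(M2)} For a pointed presheaf $T$ on $\Sm_S$, the functor $\iHom(T,-)$ is computed levelwise. So is pullback along a smooth morphism. So is pullback along $S_s\to S$, because filtered colimits commute with $\Omega$ and preserve cartesian squares. In particular, the levels of $\Gamma_sE$ are $X\mapsto(E_n)_{X_s}(X)$.

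\smallskip
\noindent\textbf{(M3)} ($\P$-homotopy invariance \cite[Theorem 4.1]{AHI1}.) Let $L$ be a line bundle on $X$. The open immersion $\mathbb V(L)\to\P(L\oplus\sO)$, and the projection $\mathbb V(L)\to X$ followed by the zero section, induce homotopic maps in $\MS_X$.

\smallskip
Applying (M3) to the two standard charts of $\P^1$, we see that the sections $0$, $1$ and $\infty$ are homotopic. Hence the inclusion $\A^1\to\P^1$ is homotopic to the constant map $\infty$.

From here to the end of Section \ref{sec:truncation}, the scheme $S$ is local with closed point $s$. For $X\in\Sm_S$ and $y\in X_s$, put $c(y)=\dim\sO_{X_s,y}$. Then $\dim\sO_{X,y}=\dim S+c(y)$. A sheaf, on $\Sm_S$ or on a small site $X_{\rm Nis}$, is \emph{supported at $s$} if it vanishes on all schemes with empty closed fiber. A motivic spectrum is supported at $s$ if its levels are.

We call a sheaf $F$ supported at $s$ \emph{Cohen--Macaulay} if
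\[
H^j\big((\pi_mF)_{[y]}\big)=0\qquad\text{for }j\neq c(y),
\]
for all $m$ and all points $y$ in the closed fiber of any object of the site.

\begin{theorem}\label{gersten}
Let $F$ be a level of a motivic spectrum over $S$.
\begin{enumerate}
\item Let $Y$ be the henselization of a smooth $S$-scheme at a point over $s$, and let $\eta$ be the generic point of $Y_s$. Then $\pi_*F(Y)\to\pi_*F(\Spec\sO_{Y,\eta})$ is injective.
\item If $F$ is supported at $s$, then it is Cohen--Macaulay.
\end{enumerate}
\end{theorem}

We need only a weak, henselian form of the relative presentation lemma of \cite{SS} and \cite{DHKY}. We include its proof because finite residue fields are allowed here.

\begin{lemma}\label{presentation}
Let $Y$ be as in Theorem \ref{gersten}, and let $Z\subset Y$ be a non-empty closed subscheme that does not contain $Y_s$. Then there is a henselian local scheme $V$, essentially smooth over $S$, with the following properties. The scheme $Y$ is the henselization of $\A^1_V$ at a closed point over the closed point of $V$, and $Z$ maps isomorphically onto a closed subscheme of $\A^1_V$ which is finite over $V$.
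\end{lemma}

\begin{proof}
Write $Y=X^h_x$. After passing to an \'etale neighbourhood, we may assume that $X$ is affine of relative dimension $e$, and that $Z$ comes from a closed subscheme $Z_0\subset X$ whose closed fiber is nowhere dense in $X_s$.

Apply Gabber's lemma over the field $k(s)$ (\cite[Theorem 3.1.1]{CHK}, \cite[Theorem 1.1]{HK}) at a closed specialization of $x$. Near $x$, it gives an \'etale map $X_s\to\A^{e-1}_s\times\A^1_s$ which is an immersion on $(Z_0)_s$ and makes $(Z_0)_s$ quasi-finite over $\A^{e-1}_s$. Shrink $X$ and lift the coordinates of this map. The resulting map $\Phi:X\to\A^{e-1}_S\times\A^1_S$ is \'etale at $x$, it satisfies $k(\Phi(x))=k(x)$, and $Z_0\to\A^{e-1}_S$ is quasi-finite at $x$.

Let $V$ be the henselization of $\A^{e-1}_S$ at the image of $x$. Then $Y$ is the henselization of $\A^1_V$ at $\Phi(x)$. The scheme $Z=(Z_0)^h_x$ is finite over $V$, by the structure of quasi-finite schemes over a henselian base. So $Z\to\A^1_V$ is finite. Its fiber over $\Phi(x)$ is $\Spec k(\Phi(x))$, and its fibers over the other closed points are empty. By Nakayama's lemma it is a closed immersion.
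\end{proof}

\begin{proof}[Proof of Theorem \ref{gersten}]
Let $Z$ and $V$ be as in Lemma \ref{presentation}. Let $W$ be the image of $Z$ in $V$, and let $Z'$ be the preimage of $W$ in $Y$. We claim that
\begin{equation}\label{efface}
F_Z(Y)\to F_{Z'}(Y)\quad\text{is zero on homotopy groups.}
\end{equation}
By Nisnevich excision, $F_Z(Y)\simeq F_Z(\A^1_V)\simeq F_Z(\P^1_V)$. The map in question is therefore the composite
\[
F_Z(\P^1_V)\to F_{\P^1_W}(\P^1_V)\to F_{\A^1_W}(\A^1_V)\to F_{Z'}(Y).
\]
By (M3), the middle arrow factors through restriction to the section $\infty$. This section does not meet $Z$, which proves \eqref{efface}.

A class in the kernel of the map in (1) has support in a closed subset not containing $\eta$. It vanishes by \eqref{efface}.

Now let $F$ be supported at $s$. The schemes $Y_s$ and $V_s$ are regular and local, with $\dim Y_s=\dim V_s+1$. Also $\dim W=\dim Z$. So if $Z$ is contained in $Y_s$ and has codimension at least $c+1$ there, then $Z'\subset Y_s$ has codimension at least $c$. By \eqref{efface}, the transition maps in the coniveau filtration are zero on homotopy sheaves. For $X\in\Sm_S$ we thus obtain an exact sequence
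\[
0\to\pi_mF\to C^0\to C^1\to\cdots,\qquad C^c(U)=\bigoplus_{y\in U_s,\ c(y)=c}\pi_{m-c}F_{[y]},
\]
of sheaves on $X_{\rm Nis}$. By excision, $C^c$ is a sum of direct images of Nisnevich sheaves on points of codimension $c$ in $X_s$. Points have no higher Nisnevich cohomology. Hence $H^j(C^c_{[y]})=0$ unless $j=0$ and $c(y)=c$, and (2) follows.
\end{proof}

\section{Truncation along a fiber}\label{sec:truncation}

We keep the local scheme $S$ with closed point $s$. This section is devoted to the following result.

\begin{theorem}\label{truncation}
Let $E\in\MS_S$ be supported at $s$, and let $m\in\Z$. There is a fiber sequence
\[
\tau_{\geq m}E\to E\to\tau_{<m}E
\]
in $\MS_S$ which induces, for every $n$, the Postnikov sequence $\tau_{\geq m}E(n)\to E(n)\to\tau_{<m}E(n)$.
\end{theorem}

We have to show that truncation commutes with $\Omega$ up to a shift, and that it preserves blow-up excision. These are Propositions \ref{line} and \ref{blowup}. We start with a way to recognize truncations.

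\begin{lemma}\label{recognize}
Let $X\in\Sm_S$, and let $A\to G\to B$ be a fiber sequence of sheaves on $X_{\rm Nis}$ supported at $s$, with $G$ Cohen--Macaulay. Suppose that
\[
A_{[y]}\in\Sp_{\geq m-c(y)}\quad\text{and}\quad B_{[y]}\in\Sp_{<m-c(y)}
\]
for all \'etale $U\to X$ and all $y\in U_s$. Then $A\to G$ identifies $A$ with $\tau_{\geq m}G$.
\end{lemma}

\begin{proof}
By \eqref{coniveau}, all sections of $B$ lie in $\Sp_{<m}$. So $\tau_{\geq m}G\to G$ lifts to a map $f:\tau_{\geq m}G\to A$. As $G$ is Cohen--Macaulay, $\tau_{\geq m}G$ and $\tau_{<m}G$ satisfy the same bounds as $A$ and $B$. Thus the source and the target of $f_{[y]}$ are both the $(m-c(y))$-connective cover of $G_{[y]}$. Hence every $f_{[y]}$ is an equivalence, and so is $f$, by \eqref{coniveau}.
\end{proof}

Let $X\in\Sm_S$, and let $P\to X$ be a $\P^1$-bundle with two disjoint sections $0$ and $\infty$. For a sheaf $F$ on $\Sm_S$, define sheaves on $X_{\rm Nis}$ by
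\[
F^0(U)=\fib\big(F(P_U)\to F(P_U\setminus0)\big),\qquad
F^P(U)=\fib\big(F(P_U)\xrightarrow{\infty^*}F(U)\big).
\]
There is a natural map $F^0\to F^P$. When $P$ is trivial, $F^P$ is the restriction of $\Omega F$.

\begin{proposition}\label{line}
Let $F$ be a level of a motivic spectrum supported at $s$, and let $m\in\Z$.
\begin{enumerate}
\item We have $(\tau_{\geq m}F)^0\simeq\tau_{\geq m-1}(F^0)$ over $F^0$, and $(\tau_{\geq m}F)^P\simeq\tau_{\geq m-1}(F^P)$ over $F^P$.
\item For $M=\pi_mF$, the map $M^0\to M^P$ has a section.
\end{enumerate}
\end{proposition}

\begin{proof}
The scheme $P\setminus0$ is a line bundle with zero section $\infty$. By (M3), restriction from $P$ to $P\setminus0$ factors through $\infty^*$. Therefore
\begin{equation}\label{null}
F^P(U)\to F(P_U\setminus0)\quad\text{is null as a map of sheaves on }X_{\rm Nis}.
\end{equation}

Let $U\to X$ be \'etale, let $y\in U_s$, and put $c=c(y)$. We claim that, for every homotopy sheaf $M$ of $F$, both $(M^0)_{[y]}$ and $(M^P)_{[y]}$ have cohomology only in degree $c+1$. The first of these equals $M_{[0(y)]}$, so for it the claim follows from Theorem \ref{gersten}(2).

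For the second, write $P'=P\times_X\Spec\sO_{U,y}$. Then $(M^P)_{[y]}$ is a direct summand of $M_{P_y}(P')$. The points of $P_y$ have codimension $c$ or $c+1$ in the closed fiber. So, by Theorem \ref{gersten}(2) and \eqref{coniveau}, both sides of the restriction map
\[
\rho_M:(M^P)_{[y]}\to M_{P_y\setminus0}(P'\setminus0)
\]
have cohomology only in degrees $c$ and $c+1$. Moreover $\rho_M$ is injective on $H^c$, because $H^c(M_{[0(y)]})=0$.

The spectral sequences of the Postnikov tower of $F$, for the source and for the target of $\rho_F$, have two adjacent columns and therefore degenerate. For $M=\pi_mF$, their surjective edge maps exhibit $H^c(\rho_M)$ as a quotient of the map $\pi_{m-c}(\rho_F)$. The latter is zero by \eqref{null}. Thus $H^c(\rho_M)$ is both injective and zero. Its source vanishes, and the claim follows.

Let $?$ stand for $0$ or $P$. The claim gives
\[
\big((\tau_{\geq m}F)^?\big)_{[y]}\in\Sp_{\geq m-1-c(y)},\qquad
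\big((\tau_{<m}F)^?\big)_{[y]}\in\Sp_{<m-1-c(y)}.
\]
Zariski locally on $X$, the sheaves $F^0$ and $F^P$ are the restrictions of $\iHom(\P^1/(\P^1\setminus0),F)$ and $\Omega F$. By (M2) these are levels of motivic spectra supported at $s$. So $F^?$ is Cohen--Macaulay, and Lemma \ref{recognize} proves (1).

The cofiber of $F^0\to F^P$ is the sheaf $U\mapsto\fib\big(\infty^*:F(P_U\setminus0)\to F(U)\big)$. This is a direct summand of $U\mapsto F(P_U\setminus0)$. So \eqref{null} shows that $F^0\to F^P$ has a section. By (1), the map $M^0\to M^P$ is identified with
\[
\pi_{m-1}(F^0)[-1]\to\pi_{m-1}(F^P)[-1],
\]
which then has a section as well.
\end{proof}

\begin{proposition}\label{blowup}
Let $F$ be a level of a motivic spectrum supported at $s$. Then $\tau_{\geq m}F$ satisfies elementary blow-up excision for every $m$.
\end{proposition}

\begin{proof}
Fix $X\in\Sm_S$ and $r\geq2$; for smaller $r$ there is nothing to prove. Let $b:B\to\P^r$ be the blow-up of the origin $o$, with exceptional divisor $D$. Let $H$ be the hyperplane at infinity, regarded also as a divisor on $B$. For a sheaf $G$ on $\Sm_S$ supported at $s$, let $\Delta(G)$ be the sheaf on $X_{\rm Nis}$ that sends $U$ to the total fiber of the square obtained by applying $G$ to this blow-up square over $U$. By Zariski descent, replacing $\P^r$ by $\A^r$ does not change $\Delta(G)$. So $\Delta(F)=0$, and we must show that $\Delta(\tau_{\geq m}F)=0$.

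Let $U\to X$ be \'etale, let $y\in U_s$, and put $c=c(y)$. Let $M$ be a homotopy sheaf of $F$. For a smooth $\Z$-scheme $T$, write $\mathcal H^j(T)$ for the cohomology of $M$ on $T\times\Spec\sO_{U,y}$ with support in $T\times y$. Use the same notation for pairs. Then $H^*(\Delta(M)_{[y]})$ fits in a long exact sequence with the maps
\[
b^*:\mathcal H^j(\P^r,o)\to\mathcal H^j(B,D).
\]

\noindent\underline{Step 1}: \emph{$b^*$ is surjective for all $j$.} Projection from $o$ makes $B$ a $\P^1$-bundle over $\P^{r-1}$, with disjoint sections $0=H$ and $\infty=D$. Apply Proposition \ref{line}(2) to this bundle over $\P^{r-1}_U$. It shows that
\[
\mathcal H^j(B,B\setminus H)\to\mathcal H^j(B,D)
\]
is surjective. Since $b$ is an isomorphism near $H$, the source of this map is $\mathcal H^j(\P^r,\P^r\setminus H)$. So the map factors through $b^*$.

\noindent\underline{Step 2}: \emph{$b^*$ is injective for $j\neq c+r$.} The group $\mathcal H^j(\P^r,o)$ is a direct summand of $\mathcal H^j(\P^r)$. The restriction $\mathcal H^j(\P^r)\to\mathcal H^j(\P^r\setminus o)$ factors through $\mathcal H^j(B)$. Its kernel is a quotient of $H^j(M_{[(o,y)]})$, which vanishes for $j\neq c+r$ by Theorem \ref{gersten}(2).

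\noindent\underline{Step 3}: By Steps 1 and 2, the spectral sequence
\[
H^j\big(\Delta(\pi_iF)_{[y]}\big)\Longrightarrow\pi_{i-j}\,\Delta(F)_{[y]}=0
\]
is concentrated in the column $j=c+r$. Hence $\Delta(\pi_iF)_{[y]}=0$ for all $i$. The same spectral sequence for $\tau_{\geq m}F$ now gives $\Delta(\tau_{\geq m}F)_{[y]}=0$. As $y$ was arbitrary, we conclude by \eqref{coniveau}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{truncation}]
Let $\sC'\subset\sC_S$ be the full subcategory of levels of motivic spectra supported at $s$. It is stable under $\Omega$. In the notation of (M1), $E$ is an object of $\lim_J\sC'$.

For $a\in J$, let $\mathcal A_a$ be the full subcategory of arrows $A\to F$ in $\sC_S$ such that $F\in\sC'$ and $A$ is the $(m+n(a))$-connective cover of the sheaf $F$. By Proposition \ref{blowup} and the uniqueness of connective covers, the functor $\mathcal A_a\to\sC'$ that takes an arrow to its target is an equivalence. By Proposition \ref{line}(1), we have $\Omega\tau_{\geq i}F\simeq\tau_{\geq i-1}\Omega F$ over $\Omega F$, for all $F\in\sC'$ and all $i$. So the functor attached to an arrow $a\to b$ carries $\mathcal A_a$ into $\mathcal A_b$.

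It follows that $\lim_J\mathcal A_a\to\lim_J\sC'$ is an equivalence. The preimage of $E$ is an arrow $\tau_{\geq m}E\to E$ in $\MS_S$ with levels $\tau_{\geq m+n}E_n\to E_n$. Define $\tau_{<m}E$ to be its cofiber.
\end{proof}

\section{Stable connectivity}

Now let $S$ be any noetherian scheme of finite dimension. We say that $E\in\MS_S$ is \emph{connective at $s$} if $\pi_j(\Gamma_sE)_n=0$ for all $n$ and all $j<-\delta(s)$.

\begin{lemma}\label{bound}
Let $Y$ be essentially smooth over $S$. Suppose that $E$ is connective at every point in the image of $Y$. Then $E(n)(Y)\in\Sp_{\geq-\dim Y}$ for all $n$.
\end{lemma}

\begin{proof}
By \eqref{coniveau}, it is enough to show that $E(n)_{[y]}\in\Sp_{\geq-\dim\sO_{Y,y}}$ for every $y\in Y$. Let $t\in S$ be the image of $y$. Passing to a filtered colimit, we may assume that $Y$ is smooth over $S_t$. Then $E(n)_{[y]}=(\Gamma_tE)(n)_{[y]}$. By Theorem \ref{gersten}(2), this spectrum has no homotopy groups in degrees below $-\delta(t)-c(y)=-\dim\sO_{Y,y}$.
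\end{proof}

Consider the motivic spectra
\begin{equation}\label{generators}
\Sigma^{-n}_{\P^1}\Sigma^\infty_{\P^1}\big(X/(X\setminus X_Z)\big)[n-c],
\end{equation}
where $X\in\Sm_S$, $n\in\Z$, $c\geq0$, and $Z\subset S$ is a closed subset on which $\delta\geq c$. Let $\mathcal T_S$ be the subcategory that they generate under colimits and extensions. By \cite[Proposition 1.4.4.11]{Lu}, $\mathcal T_S$ is the connective part of a $t$-structure. Taking $Z=S$ and $c=0$ shows that $\mathcal T_S$ contains $\MS_{S,\geq0}$.

\begin{lemma}\label{orthogonal}
The functors $\Gamma_s$, $s\in S$, are jointly conservative. The right orthogonal of $\mathcal T_S$ is $\MS^\delta_{S,<0}$.
\end{lemma}

\begin{proof}
Let $B\in\MS_S$. Apply \eqref{coniveau} to the sheaf $U\mapsto B(n)(X\times_SU)$ on $S$. It shows that $B(n)_{X_Z}(X)$ is a finite extension of direct sums of the spectra $(\Gamma_sB)(n)(X\times_SS_s)$, $s\in Z$. With $Z=S$, this gives the first assertion.

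The spectrum $B$ is right orthogonal to the objects \eqref{generators} if and only if $B(n)_{X_Z}(X)\in\Sp_{<-c}$ for all $X$, $n$, $c$ and $Z$ as above. By the previous paragraph, this holds if $B\in\MS^\delta_{S,<0}$. For the converse, take $Z=\overline{\{s\}}$ and $c=\delta(s)$, and pass to the colimit over the open neighbourhoods of $s$.
\end{proof}

\begin{proposition}\label{key}
Every $E\in\mathcal T_S$ is connective at every $s\in S$.
\end{proposition}

\begin{proof}
We use induction on $\delta=\delta(s)$, for all $S$ and $E$ at once. Pullback to $S_s$ preserves colimits and the generators \eqref{generators}. So we may assume that $S$ is local with closed point $s$, and that $E$ is connective at all points of $U=S\setminus\{s\}$. Put $T=\iHom(U_+,E)$. There is a fiber sequence
\[
T[-1]\to\Gamma_sE\to E .
\]

We first bound the stalks of $T$ along the closed fiber. Let $Y$ and $\eta$ be as in Theorem \ref{gersten}(1). Applying that theorem to $T$ gives an injection
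\[
\pi_j\big(T(n)(Y)\big)\hookrightarrow\pi_j\big(E(n)(\Spec\sO_{Y,\eta}\setminus\{\eta\})\big).
\]
The local ring $\sO_{Y,\eta}$ has dimension $\delta$. Its punctured spectrum lies over $U$ and has dimension at most $\delta-1$; it is empty if $\delta=0$. By Lemma \ref{bound}, the stalks of $T(n)[-1]$ at points over $s$ therefore lie in $\Sp_{\geq-\delta}$.

Let $B=\tau_{<-\delta}\Gamma_sE$. This is a motivic spectrum by Theorem \ref{truncation}. We claim that $\Map(T[-1],B)$ is contractible. By (M1), it is enough to show that $\Map(G,B(n))$ is contractible for $G=T(n)[-1]$. This is clear with $\tau_{\geq-\delta}G$ in place of $G$. The sheaf $\tau_{<-\delta}G$ has zero stalks at all points over $s$, so it is the extension by zero of its restriction to $\Sm_U$. Since $B(n)$ vanishes on $\Sm_U$, the space $\Map(\tau_{<-\delta}G,B(n))$ is contractible too. This proves the claim.

By the claim, the truncation map $\Gamma_sE\to B$ factors through $E$. But $B\in\MS^\delta_{S,<0}$, so every map $E\to B$ is null by Lemma \ref{orthogonal}. Hence $\Gamma_sE\to B$ is null. This map is an isomorphism on homotopy sheaves in degrees below $-\delta$, so those sheaves vanish.
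\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Proposition \ref{key} says that $\mathcal T_S\subset\MS^\delta_{S,\geq0}$. Conversely, let $E\in\MS^\delta_{S,\geq0}$. By Lemma \ref{orthogonal}, there is a fiber sequence $A\to E\to B$ with $A\in\mathcal T_S$ and $B\in\MS^\delta_{S,<0}$. As a cofiber, $B$ also lies in $\MS^\delta_{S,\geq0}$. So $\Gamma_sB=0$ for all $s$, and $B=0$.

Thus $\mathcal T_S=\MS^\delta_{S,\geq0}$. This proves (1) and the first assertion of (2). If $\dim S=0$, then every closed subset $Z\subset S$ is open, and $c=0$ whenever $Z$ is non-empty. So $\mathcal T_S=\MS_{S,\geq0}$ in this case.
\end{proof}

\begin{proof}[Proof of Theorem \ref{connectivity}]
We may assume that $i=0$. We prove both statements for all $E\in\MS^\delta_{S,\geq0}$, which is enough by Theorem \ref{main}. Part (2) is Lemma \ref{bound}.

For (1), let $Y$ be the henselization of a smooth $S$-scheme at a point over $s\in S$, and let $\eta$ be the generic point of $Y_s$. Theorem \ref{gersten}(1), applied over $S_s$, embeds $\pi_j(E(n)(Y))$ in $\pi_j(E(n)(\Spec\sO_{Y,\eta}))$. The ring $\sO_{Y,\eta}$ has dimension $\delta(s)\leq d$. So the latter group vanishes for $j<-d$, by Lemma \ref{bound}.
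\end{proof}

\begin{proof}[Proof of Corollary \ref{applications}]
The sphere spectrum lies in $\MS_{S,\geq0}$ by definition. The spectrum $\MGL$ is a colimit of Thom spectra of virtual bundles of rank zero on smooth $S$-schemes \cite[\S7]{AHI1}. By Zariski descent, each of these is a colimit of suspension spectra of smooth schemes. So $\MGL\in\MS_{S,\geq0}$. Since $E^{p,q}(S)=\pi_{q-p}(E(q)(S))$, part (1) follows from Theorem \ref{connectivity}(2).

For (2) we may assume that $S$ is local. Every motivic spectrum is then supported at the closed point. By Theorem \ref{truncation}, $(\tau_{<j+1}\tau_{\geq j}E)[-j]$ is a motivic spectrum whose $n$-th level is $\pi_j(E)_n[n]$.
\end{proof}

Finally we return to the $\A^1$-invariant theory. Recall that $\SH(S)$ is the full subcategory of $\MS_S$ formed by the spectra with $\A^1$-invariant levels. Let $L^{\A^1}$ be the left adjoint to its inclusion.

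\begin{corollary}\label{A1}
The $t$-structure of Theorem \ref{main} restricts to $\SH(S)$. If $\dim S=d$ and $E\in\MS_{S,\geq i}$, then $\pi_j(L^{\A^1}E)_n=0$ for all $n$ and all $j<i-d$.
\end{corollary}

\begin{proof}
First let $S$ be local, and let $F$ be an $\A^1$-invariant level of a motivic spectrum supported at the closed point. For a sheaf $G$, put $NG=\iHom((\A^1,0),G)$. By Theorem \ref{gersten}(2), $(N\pi_mF)_{[y]}$ has cohomology only in degrees $c(y)$ and $c(y)+1$. So the spectral sequence converging to $(NF)_{[y]}=0$ degenerates, and $N\pi_mF=0$. Thus the truncations of $F$ are $\A^1$-invariant.

For general $S$, the functors $\Gamma_s$ are jointly conservative and commute with $N$. They carry truncations for the $t$-structure of Theorem \ref{main} to Postnikov truncations. This proves the first assertion.

By adjunction, $L^{\A^1}$ then preserves $\MS^\delta_{S,\geq0}$. The second assertion follows because the proof of Theorem \ref{connectivity} applies to all objects of that subcategory.
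\end{proof}

\begin{remark}\label{sharp}
For $d\geq2$, the bound in Theorem \ref{connectivity}(1) is attained by the sphere spectrum. Let $S$ be the henselization of a $d$-dimensional Hilbert modular variety at a cusp. The dual complex of a resolution is a torus of dimension $d-1$, so $H^d_{\rm cdh}(S,\mathbb Q)\neq0$. By \cite{KST}, the rank map identifies $K_{-d}(S)$ with $H^d_{\rm cdh}(S,\Z)$. Hence $K_{-d}(S)\otimes\mathbb Q$ has a non-zero part of Adams weight zero. By \cite{Ho}, rational $K$-theory of weight zero is a direct summand of the zeroth level of the rational sphere spectrum. Thus $\pi_{-d}(\mathbf 1)_0$ has a non-zero stalk at the closed point of $S$.
\end{remark}

\end{document}
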